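# Fourier Quasicrystals and Complete Intersections

Claude

*Autonomous unpublished manuscript*

## Introduction

A Fourier quasicrystal on the line with positive integer masses is the divisor of a trigonometric polynomial having only real zeros [OU]. Lawton and Tsikh [LT] constructed Fourier quasicrystals in $\mathbf R^d$ as divisors of real-rooted systems of $d$ trigonometric polynomials. They recorded as unsolved the problem of whether the theorem of [OU] extends to $d>1$. We show that it does not extend in this form for any $d\ge2$. We prove a criterion for a quasicrystal to be such a divisor, and we construct uniformly discrete quasicrystals $\mu$ which are not divisors although $2\mu,3\mu,\ldots$ all are. We also give a quasicrystal which $d$ equations cannot define even as a set.

We use the following notation. A *Fourier quasicrystal* is a measure $\mu$ on $\mathbf R^d$ such that $\mu$ and $\hat\mu$ are measures with locally finite supports and $|\mu|,|\hat\mu|$ are tempered. A *trigonometric map* is a $d$-tuple $P=(P_1,\ldots,P_d)$ of finite sums $\sum c_\gamma e^{2\pi i\langle\gamma,x\rangle}$, with $c_\gamma\in\mathbf C$ and arbitrary frequencies $\gamma\in\mathbf R^d$. If all zeros of $P$ in $\mathbf C^d$ are real, they are isolated, and we set
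$$\operatorname{div}P=\sum_{P(\lambda)=0}\dim_{\mathbf C}\big(\mathcal O_{\mathbf C^d,\lambda}/\langle P_1,\ldots,P_d\rangle\big)\,\delta_\lambda .$$
Such measures will be called *trigonometric divisors*. Throughout, $d\ge2$.

Our quasicrystals come from the construction of Alon, Kummer, Kurasov and Vinzant [AKKV], which generalizes that of Kurasov and Sarnak [KS]. Let $\overline X\subset(\mathbf P^1)^n$ be a closed subvariety of pure codimension $d$. It is a *strict Lee–Yang variety* if:

- it is invariant under $z\mapsto1/\bar z$;
- it is smooth at its points on the compact torus $|z_1|=\cdots=|z_n|=1$;
- at all of its other points, the sequence $\log|z_1|,\ldots,\log|z_n|$ has at least $d$ sign changes after zeros are discarded.

Put $T=(\mathbf C^*)^n$ and $X=\overline X\cap T$. If $L$ is a real $n\times d$ matrix with positive maximal minors, we call $(X,L)$ a *Lee–Yang pair*. By [AKKV, Theorem 2.3], the set
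$$\Lambda=\{x\in\mathbf C^d:\exp(2\pi iLx)\in X\}\tag{0.a}$$
is then a uniformly discrete subset of $\mathbf R^d$, and $\mu=\sum_{\lambda\in\Lambda}\delta_\lambda$ is a Fourier quasicrystal.

Wei [W] and Alon and Kummer [AK] have recently proved converses to this construction. In particular, [AK] shows that a uniformly discrete Fourier quasicrystal with unit masses is the zero set of *finitely many* trigonometric polynomials, as conjectured in [LT]. Examples presented by more than $d$ equations appear in [LT] and [AKKV], but we know of no earlier proof that $d$ equations cannot suffice. It is not enough to show that $X$ is not a complete intersection. The equations may use new frequencies, and the variety they define may have extra components which contribute no zeros. Example 5.2 shows that the second phenomenon really occurs.

Call $L$ *generic* if its maximal minors are linearly independent over $\mathbf Q$. Call $X$ *nondegenerate* if no monomial $z^k$ with $k\ne0$ is constant on a component of $X$. Let $X_m$ be the inverse image of $X$ under $z\mapsto(z_1^m,\ldots,z_n^m)$. The criterion is as follows.

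**Theorem 0.1.** *Let $(X,L)$ be a Lee–Yang pair with $L$ generic and $X$ nondegenerate.*

*(i) If $\mu$ is a trigonometric divisor, then for some $m\ge1$ the variety $X_m$ is a local complete intersection whose conormal bundle in $T$ is trivial.*

*(ii) The converse holds if $d=2$ or $\dim X\le d-2$. In particular, it holds in the plane, and in every dimension when $X$ is a curve.*

We prove (i) in §2 by combining a theorem of Gallinaro on exponential sums with Grothendieck's connectedness theorem. Both are recalled in §1. Part (ii) is proved in §3. We do not know whether the converse holds outside the stated range.

In §3 we also show that for smooth curves the obstruction disappears as soon as the masses are increased.

**Theorem 0.2.** *Let $(X,L)$ be a Lee–Yang pair in which $X$ is a smooth irreducible curve. Then $k\mu$ is a trigonometric divisor for every integer $k\ge2$. If $X$ has genus $0$ or $1$, then so is $\mu$.*

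For $k=1$ and higher genus, the canonical class is a genuine obstruction. This gives our answer to the problem of [LT], proved in §4.

**Theorem 0.3.** *For every $d\ge2$ and $g\ge2$, there is a Lee–Yang pair $(X,L)$, with $X$ a smooth irreducible curve of genus $g$, such that $\sum_{\lambda\in\Lambda'}\delta_\lambda$ is not a trigonometric divisor for any nonempty $\Lambda'\subset\Lambda$. In particular, the Fourier quasicrystal $\mu$ is neither a trigonometric divisor nor a sum of trigonometric divisors.*

Example 4.4 gives a fully explicit counterexample in the plane, coming from a singular rational curve.

In §5 we drop uniform discreteness and obtain an obstruction which no choice of masses can remove.

**Theorem 0.4.** *Let $A$ be a real $d\times d$ matrix with algebraically independent entries, and let $b\in\mathbf R^d$ lie outside $\mathbf Z^d+A\mathbf Z^d$. Then the counting measure of $\Lambda=\mathbf Z^d\cup(A\mathbf Z^d+b)$ is a Fourier quasicrystal, but $\Lambda$ is not the zero set in $\mathbf C^d$ of any $d$ trigonometric polynomials.*

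## §1. Exponential Points and Connectedness

This section sets out the two general results used to control extra components.

Let $\Gamma\subset\mathbf R^d$ be a finitely generated subgroup. It is the character group of the torus $T_\Gamma=\operatorname{Hom}(\Gamma,\mathbf C^*)$, and we write $\chi^\gamma$ for the character given by $\gamma\in\Gamma$. Define $e_\Gamma:\mathbf C^d\to T_\Gamma$ by
$$\chi^\gamma(e_\Gamma(x))=e^{2\pi i\langle\gamma,x\rangle}.$$
The points of $e_\Gamma(\mathbf C^d)$ are the *exponential points* of $T_\Gamma$.

For a subgroup $M\subset\Gamma$ and an irreducible closed subvariety $W\subset T_\Gamma$, put
$$r(M)=\dim_{\mathbf R}\mathbf RM,\qquad c_M(W)=\operatorname{rank}M-\operatorname{trdeg}_{\mathbf C}\mathbf C(\chi^\gamma|_W:\gamma\in M).$$
Thus $c_M(W)$ is the codimension of the image of $W$ in $T_M$. It follows that
$$c_M(W)\le\operatorname{codim}W,\qquad c_M(W)\le c_M(D)\ \text{ if }D\subset W.\tag{1.1}$$
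We say that $W$ is *rotund* if $c_M(W)\le r(M)$ for every $M$.

**Theorem 1.2** (Gallinaro [Ga]). *Every rotund subvariety of $T_\Gamma$ contains an exponential point.*

This is the main theorem of [Ga], applied to $W$ and the image of the linear map $x\mapsto(2\pi i\langle\gamma_j,x\rangle)_j$, where the $\gamma_j$ form a basis of $\Gamma$. The hypothesis of additive freeness in [Ga] holds because the $\gamma_j$ are linearly independent over $\mathbf Q$. The Rabinowitsch trick, also used in [Ga], strengthens the conclusion.

**Corollary 1.3.** *The exponential points of a rotund subvariety $W$ are Zariski dense in $W$.*

**Proof.** Let $h$ be a nonzero regular function on $W$. Consider the group $\Gamma\oplus\mathbf Z\subset\mathbf R^{d+1}$ and the irreducible closed subvariety
$$W'=\{(w,h(w)):w\in W,\ h(w)\ne0\}\subset T_\Gamma\times\mathbf C^*.$$
Given $M\subset\Gamma\oplus\mathbf Z$, let $M_0=M\cap\Gamma$. Then $c_{M_0}(W')=c_{M_0}(W)\le r(M_0)$. If $M\ne M_0$, both the rank and the value of $r$ increase by one on passing from $M_0$ to $M$. Hence
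$$c_M(W')\le c_{M_0}(W')+1\le r(M).$$
So $W'$ is rotund. An exponential point of $W'$ projects to an exponential point of $W$ at which $h\ne0$. $\diamond$

The second result is the following form of Grothendieck's connectedness theorem [Gr, Exp. XIII, Théorème 2.1]. It is obtained by applying that theorem to the completed local ring at a general point of the component in question.

**Theorem 1.4.** *Let $V$ be the zero set of $d$ regular functions on a smooth irreducible variety. Divide the irreducible components of $V$ into two classes, with unions $V_0$ and $V_1$. Then every irreducible component of $V_0\cap V_1$ has codimension at most $d+1$ in the ambient variety.*

## §2. The Necessary Condition

Here we prove Theorem 0.1 (i) in a stronger form, which will be needed in §4. Positivity plays no role. In this section $L$ is any generic real $n\times d$ matrix, $X\subset T$ is any closed subvariety of pure codimension $d$, and $\Lambda$ is defined by (0.a).

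If $K$ is a rational $n\times d$ matrix of rank $d$, the Cauchy–Binet formula expresses $\det(L^tK)$ as a nontrivial rational combination of the maximal minors of $L$. Hence $\det(L^tK)\ne0$. Therefore $L^t$ takes any set of at most $d$ independent vectors of $\mathbf Q^n$ to vectors which are independent over $\mathbf R$. In particular, $\Gamma=L^t\mathbf Z^n$ has rank $n$, we may identify $T$ with $T_\Gamma$, and
$$\operatorname{rank}M=r(M)\quad\text{for every subgroup }M\subset\mathbf Q\Gamma\text{ with }r(M)<d.\tag{2.1}$$

Now fix a trigonometric map $P$. Choose a finitely generated group $\Gamma'\subset\mathbf R^d$ containing $\Gamma$ and all the frequencies of $P$. The group $\Gamma'\cap\mathbf Q\Gamma$ lies in $\frac1m\Gamma$ for some $m$. After replacing $\Gamma'$ by $\Gamma'+\frac1m\Gamma$, it equals $\frac1m\Gamma$. We can then write
$$\Gamma'=\tfrac1m\Gamma\oplus\Gamma'',\qquad T'=T_{\Gamma'}=T\times T''.$$
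The inverse image of $X$ in $T'$ is $X'=X_m\times T''$, and $e_{\Gamma'}^{-1}(X')=\Lambda$. We refer to the subvarieties $\{y\}\times T''$ as *fibers*.

**Lemma 2.2.** *Let $W\subset T'$ be an irreducible closed subvariety of codimension at most $d$. Then $W$ is rotund in each of the following cases:*

*(i) $W$ contains a fiber.*

*(ii) $X$ is nondegenerate and $W$ contains an irreducible divisor $D$ of a component of $X'$.*

**Proof.** Let $M\subset\Gamma'$ be a subgroup. By (1.1), we may assume that $0<r(M)<d$. Put $M_1=M\cap\frac1m\Gamma$ and $l=\operatorname{rank}M-\operatorname{rank}M_1$. By (2.1),
$$\operatorname{rank}M_1=r(M_1)\le r(M).$$
Choose $\gamma_1,\ldots,\gamma_l\in M$ with linearly independent projections to $\Gamma''$.

On a fiber $F$, the characters $\chi^{\gamma_1},\ldots,\chi^{\gamma_l}$ are algebraically independent. Hence $c_M(F)\le\operatorname{rank}M_1\le r(M)$, and (i) follows from (1.1).

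For (ii), we have $D\subset Y\times T''$, where $Y$ is a component of $X_m$. If $D$ does not dominate $Y$, it is the product of a divisor of $Y$ with $T''$, and (i) applies.

Suppose then that $D$ dominates $Y$, and let $s=\operatorname{rank}\Gamma''$. The field $\mathbf C(D)$ has transcendence degree $s-1$ over $\mathbf C(Y)$. Extend $\gamma_1,\ldots,\gamma_l$ to $s$ elements of $\Gamma'$ with independent projections to $\Gamma''$. Then $\mathbf C(D)$ is algebraic over the field generated by $\mathbf C(Y)$ and these $s$ characters. Consequently, $\chi^{\gamma_1},\ldots,\chi^{\gamma_l}$ generate an extension of $\mathbf C(Y)$ of transcendence degree at least $l-1$.

If $M_1=0$, this gives $c_M(D)\le1\le r(M)$. If $M_1$ contains some $\gamma\ne0$, then $\chi^\gamma$ is nonconstant on $Y$, because $\chi^{m\gamma}$ is nonconstant on each component of $X$. The characters of $M$ then have transcendence degree at least $l$ over $\mathbf C$ on $D$. So $c_M(D)\le\operatorname{rank}M_1\le r(M)$. In both cases (1.1) completes the proof. $\diamond$

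Write $P_j=Q_j\circ e_{\Gamma'}$, where the $Q_j$ are regular functions on $T'$, and let $V\subset T'$ be their common zero set. Every component of $V$ has codimension at most $d$. Let $V_0$ be the union of the components of $V$ which are also components of $X'$, and let $V_1$ be the union of the others.

**Proposition 2.3.** *Suppose that every zero of $P$ in $\mathbf C^d$ lies in $\Lambda$.*

*(i) Every rotund component of $V$ is a component of $X'$. If the zero set of $P$ is all of $\Lambda$, then $V_0=X'$.*

*(ii) If $X$ is nondegenerate, then $V_0\cap V_1=\emptyset$.*

*(iii) Suppose that $X$ is nondegenerate, that $P$ has a zero, and that all its zeros are simple. Then $V_0=Y\times T''$, where $Y$ is a nonempty union of components of $X_m$. Moreover, $Y$ is a local complete intersection with trivial conormal bundle.*

**Proof.** The exponential points of $V$ come from zeros of $P$, so they lie in $X'$. By Corollary 1.3, a rotund component of $V$ is contained in $X'$. Since its codimension is at most $d$, it is a component of $X'$.

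Each component of $X'$ contains a fiber, so it is rotund by Lemma 2.2 (i). If $P$ vanishes on $\Lambda$, Corollary 1.3 therefore gives $X'\subset V$. A component of $V$ containing a component of $X'$ also contains a fiber, so it is rotund and hence equals that component. This proves (i).

For (ii), suppose that $D$ is a component of $V_0\cap V_1$. It is properly contained in a component of $V_0$, and Theorem 1.4 shows that it is a divisor there. It also lies in a component $W$ of $V_1$. Then $W$ is rotund by Lemma 2.2 (ii), which contradicts (i).

For (iii), let $\lambda$ be a zero of $P$ and put $w=e_{\Gamma'}(\lambda)$. Since $\lambda$ is simple, $V$ is smooth of codimension $d$ at $w$, and its tangent space is complementary to the image of $de_{\Gamma'}$. Let $W$ be the component through $w$. For any subgroup $M$, the image of $de_{\Gamma'}$ projects to a subspace of dimension $r(M)$ in the tangent space of $T_M$. The map $W\to T_M$ thus has rank at least $\operatorname{rank}M-r(M)$ at $w$. Hence $W$ is rotund, and $V_0\ne\emptyset$ by (i). By its definition, $V_0$ has the form $Y\times T''$.

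By (ii), the scheme $Q_1=\cdots=Q_d=0$ is supported on $V_0$ in a neighborhood of $V_0$. There it is a complete intersection of codimension $d$, so it is Cohen–Macaulay. Each component of $V_0$ contains an exponential point, and the $dQ_j$ are independent at that point because the zeros of $P$ are simple. The scheme is therefore generically reduced along $V_0$, and hence reduced.

Restricting to $T\times\{1\}$, we see that the functions $Q_j(\,\cdot\,,1)$ generate the ideal of $Y$ at every point of $Y$. They form a regular sequence there, so their classes are a basis of the conormal bundle. $\diamond$

If $\mu=\operatorname{div}P$, then all zeros of $P$ are simple and $Y=X_m$ by (i). This proves Theorem 0.1 (i).

## §3. Constructing Trigonometric Maps

We now prove Theorem 0.1 (ii) and Theorem 0.2. Let $(X,L)$ be a Lee–Yang pair, and let $R=\mathbf C[z_1^{\pm1},\ldots,z_n^{\pm1}]$. We begin with the transversality which underlies the unit masses in [AKKV].

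**Lemma 3.1.** *The map $x\mapsto\exp(2\pi iLx)$ is transverse to $X$ at every $\lambda\in\Lambda$.*

**Proof.** The point $w=\exp(2\pi iL\lambda)$ lies on the compact torus, so $X$ is smooth at $w$. In the coordinates $z=w\exp(2\pi i\theta)$, the variety $X$ is invariant under $\theta\mapsto\bar\theta$. Its tangent space at $\theta=0$ is therefore defined over $\mathbf R$.

If transversality fails, this tangent space contains a nonzero vector $v\in L\mathbf R^d$. Choose a holomorphic arc $\theta(\tau)=\tau v+O(\tau^2)$ in $X$. At $\tau=-i\epsilon$, we have
$$\log|z|=2\pi\epsilon v+O(\epsilon^2).$$
By the theorem of Gantmacher and Krein [AKKV, Theorem 3.3], positivity of the minors of $L$ implies that $v$ has fewer than $d$ sign changes, whatever signs are assigned to its zero entries. For small $\epsilon>0$, the nonzero vector $\log|z|$ then has fewer than $d$ sign changes. This contradicts the Lee–Yang condition. $\diamond$

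The next lemma combines results of Serre [Se], Swan [Sw], Mohan Kumar [MK] and Mandal [M].

**Lemma 3.2.** *Let $J\subset R$ define a local complete intersection of codimension $d$, with $J/J^2$ free over $R/J$. If $d=2$ or $\dim R/J\le d-2$, then $J$ is generated by $d$ elements.*

**Proof.** For $d=2$ we use Serre's argument. The ideal $J$ has projective dimension one, and
$$\operatorname{Ext}^1_R(J,R)\simeq\operatorname{Hom}_{R/J}\big(\textstyle\bigwedge^2(J/J^2),R/J\big)\simeq R/J.$$
A generator of this module gives an extension $0\to R\to E\to J\to0$ with $\operatorname{Ext}^1_R(E,R)=0$. Since $E$ has projective dimension at most one, it is projective of rank two. Finitely generated projective modules over $R$ are free [Sw], so $J$ has two generators.

In the other case we use the following theorem of [M], which sharpens [MK]. Let $B$ be a Noetherian ring and let $J_0\subset B[t]$ be an ideal containing a monic polynomial. If the minimal number of generators of $J_0/J_0^2$ is at least $\dim B[t]/J_0+2$, then $J_0$ has the same minimal number of generators.

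Choose a nonzero $h\in J$, and a primitive linear form on $\mathbf Z^n$ which separates the exponents of $h$. After a monomial change of coordinates, this form is the degree in $t$, where $R=B[t,t^{-1}]$. Multiplying $h$ by a unit, we may assume that $h\in B[t]$ is monic and that its constant term is a unit of $B$.

Put $J_0=J\cap B[t]$. Then $t$ is invertible modulo $J_0$, so $B[t]/J_0=R/J$ and $J_0/J_0^2=J/J^2$. Hence $J_0$ has $d$ generators, and these generate $J$. $\diamond$

Theorem 0.1 (ii) now follows. By Lemma 3.2, the ideal of $X_m$ has generators $Q_1,\ldots,Q_d$. The trigonometric polynomials $Q_j(\exp(2\pi iLx/m))$ have common zero set $\Lambda$. Since the $m$th power map of $T$ is étale, Lemma 3.1 shows that all these zeros are simple.

For Theorem 0.2, we thicken the curve so as to make its conormal bundle trivial. When $k=2$, this is the method of Ferrand and Szpiro [Sz].

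**Proof of Theorem 0.2.** Let $I$ be the ideal of $X$. Put $B=R/I$ and $N=I/I^2$. Then $B$ is a Dedekind domain, so its finitely generated projective modules are classified by rank and determinant. The group $\operatorname{Pic}(X)$ is a quotient of the Jacobian of the smooth completion of $X$, so it is divisible.

Given $k\ge2$, choose a line bundle $\mathcal L$ with $\mathcal L^{k-1}\simeq(\det N)^{-1}$. Since $N$ has rank $d\ge2$, we can write $N=E\oplus\mathcal L$.

Because $B$ is smooth, the map $R/I^{k+1}\to B$ has a section. Because $N$ is projective, the map $I/I^{k+1}\to N$ then has a $B$-linear section. These give a homomorphism
$$\operatorname{Sym}_B(N)/\operatorname{Sym}_B^{>k}(N)\longrightarrow R/I^{k+1},$$
which is an isomorphism since it is one on the associated graded rings. Let $J\subset R$ be the inverse image of the ideal generated by $E$ and $\mathcal L^k$.

Near a point of $X$, lift local bases of $E$ and $\mathcal L$ to functions $u_1,\ldots,u_{d-1}$ and $u_d$. Then locally
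$$I=\langle u_1,\ldots,u_d\rangle,\qquad J=\langle u_1,\ldots,u_{d-1},u_d^k\rangle.\tag{3.3}$$
Thus $J$ is a local complete intersection. Since $I^{k+1}\subset IJ$, we can compute $J/IJ$ in the truncated symmetric algebra, which gives
$$J/IJ\simeq E\oplus\mathcal L^k.$$
This module has determinant $\det N\otimes\mathcal L^{k-1}\simeq B$, so it is free. The module $J/J^2$ is projective over $R/J$ and is free modulo the nilpotent ideal $I/J$. It is therefore free.

Since $\dim R/J=1$, Lemma 3.2 applies for every $d\ge2$ and gives $d$ generators of $J$. Composing them with $\exp(2\pi iLx)$ produces a trigonometric map with zero set $\Lambda$. By Lemma 3.1, the $u_j$ pull back to local coordinates at each $\lambda\in\Lambda$. So (3.3) shows that every zero has multiplicity $k$.

Finally, $T$ has trivial canonical bundle, so adjunction gives $\det N\simeq\omega_X^{-1}$. This is trivial when $X$ has genus $0$ or $1$. In that case $N$ is free, and we may take $J=I$. $\diamond$

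## §4. Quasicrystals Which Are Not Divisors

To prove Theorem 0.3, we first turn Proposition 2.3 into a condition on the points at infinity of a curve.

**Proposition 4.1.** *Let $(X,L)$ be a Lee–Yang pair with $L$ generic and $X$ a nondegenerate smooth irreducible curve. Let $C$ be the smooth completion of $X$. Suppose that $\sum_{\lambda\in\Lambda'}\delta_\lambda$ is a trigonometric divisor for some nonempty $\Lambda'\subset\Lambda$. Then a positive multiple of the canonical divisor $K_C$ is linearly equivalent to a divisor supported on $C-X$.*

**Proof.** By Proposition 2.3 (iii) and its proof, there are a nonempty union $Y$ of components of some $X_m$ and functions $q_1,\ldots,q_d$ generating the ideal of $Y$ along $Y$. The residue
$$\eta=\operatorname{Res}_Y\left(\frac1{q_1\cdots q_d}\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{d+1}}{z_{d+1}}\right)$$
is a regular $1$-form on $Y$ with no zeros.

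The map $Y\to X$ is finite and étale, of some degree $\nu\ge1$. The product of the $\nu$ local branches of $\eta$ is thus a nowhere vanishing algebraic section of $\omega_X^{\nu}$. Its divisor on $C$ is supported on $C-X$. $\diamond$

As in [AKKV], we will obtain Lee–Yang curves from functions which take real values only at real points. Set $n=d+1\ge3$, fix $g\ge2$, and let $C$ be the smooth projective real curve
$$y^2=\prod_{i=1}^{2g+2}(x-i).$$
Its real locus consists of $g+1$ circles $S_0,\ldots,S_g$. Their complement has two components $C_+$ and $C_-$, which are interchanged by conjugation. Functions with one pole on each circle are classical; see [A]. We need to choose several of them in general position.

**Lemma 4.2.** *There are real rational functions $f_1,\ldots,f_n$ on $C$, with polar divisors $D_1,\ldots,D_n$ of degree $g+1$, such that:*

*(i) Each $f_j$ maps $C_+$ into the upper half plane.*

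*(ii) The map $(f_1,\ldots,f_n):C\to(\mathbf P^1)^n$ is an embedding.*

*(iii) There is no relation $\nu K_C\sim\sum c_jD_j$ with integers $\nu\ge1$ and $c_j$.*

**Proof.** Let $W_s\subset\operatorname{Pic}^s(C)$ be the locus of effective classes. We impose three conditions on the point $([D_1],\ldots,[D_n])$ of $\operatorname{Pic}^{g+1}(C)^n$.

First, we require that $K_C-D_j+p\notin W_{g-2}$ for all $p\in C$ and all $j$. For each $j$, this excludes a closed subset of $\operatorname{Pic}^{g+1}(C)$ of dimension at most $g-1$. By Riemann–Roch, it says that $h^0(D_j-p)=1$ for all $p$. Thus $|D_j|$ is a pencil without base points.

Second, we require that no effective divisor $\xi$ of degree two satisfies $D_j-\xi\in W_{g-1}$ for all $j$. This excludes a closed set of dimension at most $2+n(g-1)<ng$. It ensures that each such $\xi$ is separated by at least one of the pencils.

Third, we require (iii). Since $\deg K_C>0$, any relation as in (iii) has some $c_j\ne0$. So each of the countably many possible relations excludes a proper closed subset.

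The map $C^{n(g+1)}\to\operatorname{Pic}^{g+1}(C)^n$ is surjective. The excluded sets therefore pull back to countably many proper subvarieties. Each of these meets the maximally totally real submanifold $(S_0\times\cdots\times S_g)^n$ in a set of measure zero. Hence all three conditions can be met by divisors $D_j$ having exactly one point on each $S_i$.

Choose a real function $f_j$ with polar divisor $D_j$. It has a single simple pole on $S_i$, so it maps $S_i$ onto $\mathbf P^1(\mathbf R)$. This accounts for all $g+1$ preimages of each real value. So $\operatorname{Im}f_j$ has no zeros on $C_+$, and (i) holds after a possible change of sign. Part (ii) follows from the second condition. $\diamond$

For $a=(a_1,\ldots,a_n)$ with all $\operatorname{Im}a_j>0$, put
$$B_a=\bigcup_{j=1}^n\big(f_j^{-1}(a_j)\cup f_j^{-1}(\bar a_j)\big).$$

**Lemma 4.3.** *One can choose $a$ so that these $2n$ fibers are pairwise disjoint and no positive multiple of $K_C$ is linearly equivalent to a divisor supported on $B_a$.*

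**Proof.** Let $U_j$ be a disc in the upper half plane containing no critical value of $f_j$, and let $U_j^*$ be the conjugate disc. Denote the branches of $f_j^{-1}$ over these discs by $p_{jk}$ and $q_{jk}$ respectively, where $0\le k\le g$.

Given integers $\nu\ge1$, $\alpha_{jk}$ and $\beta_{jk}$ with $\sum(\alpha_{jk}+\beta_{jk})=\nu(2g-2)$, consider the holomorphic map
$$\Phi(a,b)=\Big[\sum_{j,k}\alpha_{jk}\,p_{jk}(a_j)+\sum_{j,k}\beta_{jk}\,q_{jk}(b_j)-\nu K_C\Big]$$
from $\prod U_j\times\prod U_j^*$ to $\operatorname{Pic}^0(C)$. We claim that $\Phi$ is not identically zero.

Suppose it were. Let $G_j$ be the monodromy group of $f_j$, and let $G=\prod_j(G_j\times G_j)$. Continue the identity $\Phi=0$ analytically in each of the $2n$ variables separately. It then remains true after the branches are permuted by any element of $G$. Each $G_j$ is transitive because $C$ is connected. Adding all the permuted identities therefore makes the coefficients constant on each fiber. This yields a relation
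$$|G|\,\nu K_C\sim\sum c_jD_j,$$
contrary to Lemma 4.2 (iii). The claim follows.

The submanifold $b=\bar a$ is maximally totally real, so the set of $a$ with $\Phi(a,\bar a)=0$ has measure zero. There are only countably many maps $\Phi$.

It remains to arrange disjointness. The fibers over the $a_j$ lie in $C_+$, and their conjugates lie in $C_-$. For $i\ne j$, the fibers $f_i^{-1}(a_i)$ and $f_j^{-1}(a_j)$ meet only if $(a_i,a_j)$ lies on the curve $(f_i,f_j)(C)$. This again excludes a set of measure zero. $\diamond$

**Proof of Theorem 0.3.** With $a$ as in Lemma 4.3, define
$$\phi_j=\frac{f_j-a_j}{f_j-\bar a_j},\qquad z_j=\phi_j^{\,(-1)^j}.$$
By Lemma 4.2 (ii), the map $(z_1,\ldots,z_n)$ embeds $C$ as a smooth curve $\overline X\subset(\mathbf P^1)^n$. Conjugation on $C$ corresponds to $z\mapsto1/\bar z$.

We have $|\phi_j|=1$ on $C(\mathbf R)$, $|\phi_j|<1$ on $C_+$, and $|\phi_j|>1$ on $C_-$. Off the real locus, the signs of the $\log|z_j|$ therefore alternate, giving $n-1=d$ sign changes. So $\overline X$ is a strict Lee–Yang variety.

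Its intersection with $T$ is $X\simeq C-B_a$. This curve is nondegenerate, since the divisors of the $z_j$ are nonzero and have disjoint supports.

The $d+1$ maximal minors of a $(d+1)\times d$ matrix can be prescribed arbitrarily. Choose $L$ so that they are positive and linearly independent over $\mathbf Q$. The theorem now follows from Proposition 4.1 and Lemma 4.3. $\diamond$

If singularities are allowed, Theorem 0.1 gives an example with no unspecified parameters.

**Example 4.4.** Let $\beta(w)=(2w+1)/(w+2)$, an automorphism of the unit disc. Let $\overline X$ be the image of $\mathbf P^1$ under
$$t\mapsto\big(\beta(t^3),\ \beta(t^4)^{-1},\ \beta(t^5)\big).$$
This curve is singular only at $t=0$ and $t=\infty$. The same check on signs as above shows that it is a strict Lee–Yang variety. It is nondegenerate because the zeros and poles of $\beta(t^k)$ lie on the circles $|t|=2^{\pm1/k}$.

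Following an example in [AKKV], take
$$Lx=(x_1,\ x_2,\ -\sqrt2\,x_1+\sqrt3\,x_2).$$
The maximal minors are $1,\sqrt3,\sqrt2$, so $L$ is generic.

At the point $(\frac12,2,\frac12)\in T$, the curve $X$ has the singularity of the monomial curve $(t^3,t^4,t^5)$, whose ideal requires three generators. The same singularity occurs on every $X_m$. By Theorem 0.1 (i), the resulting planar quasicrystal is not a trigonometric divisor.

## §5. The Number of Equations

We end with the set-theoretic problem. The argument adapts Hartshorne's example of two planes meeting in a point [H].

**Proof of Theorem 0.4.** The sets $\mathbf Z^d$ and $A\mathbf Z^d+b$ are disjoint. So the counting measure of $\Lambda$ is a Fourier quasicrystal by the Poisson summation formula.

Put $n=2d$ and $Lx=(x,A^{-1}x)$. Up to sign, the maximal minors of $L$ are the minors of $A^{-1}$ of all sizes, including the empty minor $1$. The entries of $A^{-1}$ are algebraically independent, and distinct minors have no monomial in common. Hence $L$ is generic.

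Write points of $T$ as $(z',z'')$ with $z',z''\in(\mathbf C^*)^d$. Then $\Lambda$ is given by (0.a) for $X=Z_0\cup Z_1$, where
$$Z_0=\{z'=(1,\ldots,1)\},\qquad Z_1=\{z''=\exp(2\pi iA^{-1}b)\}.$$

Suppose that a trigonometric map $P$ has zero set $\Lambda$, and use the notation of §2. The inverse images $Z_0',Z_1'\subset T'$ meet in a nonempty finite union of fibers, which have codimension $2d$. By Proposition 2.3 (i), every component of $Z_0'\cup Z_1'$ is a component of $V$.

Let $V^*$ be the union of the components of $V$ not contained in $Z_0'$. Choose a fiber $F\subset Z_0'\cap Z_1'$ and a component $D$ of $Z_0'\cap V^*$ containing $F$. Then $D$ lies in a component $W$ of $V^*$.

Since $W$ contains $F$, it is rotund by Lemma 2.2 (i). Proposition 2.3 (i) then shows that $W\subset Z_1'$. Thus $D\subset Z_0'\cap Z_1'$ has codimension $2d>d+1$, contradicting Theorem 1.4. $\diamond$

**Remark 5.1.** By a standard argument, a set $\Lambda\subset\mathbf C^d$ defined by finitely many trigonometric polynomials is defined by $d+1$ linear combinations of them. Choose the combinations successively. Each new one should be not identically zero on any of the countably many components of the previous zero set which are not contained in $\Lambda$. The dimension of the zero set outside $\Lambda$ then drops at each step. Theorem 0.4 shows that, for Fourier quasicrystals with unit masses, $d+1$ cannot be lowered when $d\ge2$. For $d=1$, one equation suffices by [OU].

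**Example 5.2.** Genericity cannot be omitted from Theorem 0.4 or Proposition 2.3 (i). Let $d=2$ and $A=\operatorname{diag}(a_1,a_2)$, with $a_j$ irrational and $b_j\notin\mathbf Z+a_j\mathbf Z$. Put
$$u_j=\sin\pi x_j,\qquad v_j=\sin\big(\pi(x_j-b_j)/a_j\big).$$
The functions $u_j$ and $v_j$ have no common zero. So the map $(u_1v_2,\,u_2v_1)$ has simple zeros exactly on $\mathbf Z^2\cup(A\mathbf Z^2+b)$.

The variety $X$ is still a union of two surfaces meeting in a point. However, these surfaces are now joined inside $V$ by the components $u_j=v_j=0$, which contain fibers but have no exponential points. Lemma 2.2 is what rules out such components for generic $L$, regardless of the frequencies used in $P$.
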